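\documentclass[a4paper,oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\renewcommand\epsilon\varepsilon
\newcommand\ZZ{\mathbb{Z}}
\newcommand\AAA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\GG{\mathbb{G}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\EE{\mathbb{E}}
\newcommand\EEE{\hat{\mathbb{E}}}
\newcommand\un{\mathbf{1}}
\newcommand\OO{\mathcal{O}}
\newcommand\FF{\mathcal{F}}
\newcommand\SH{\mathbf{SH}}
\newcommand\HM{\mathbf{HM}}
\newcommand\MW{\mathfrak{M}^{\mathrm{MW}}_k}
\newcommand\KMW{\mathbf{K}^{\mathrm{MW}}}
\newcommand\pizero{\underline{\pi}_0}
\newcommand\dd{\mathrm{d}}
\newcommand\ev[1]{\langle #1\rangle}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\cores{cores}
\DeclareMathOperator\Tho{Th}
\DeclareMathOperator*\colim{colim}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
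\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Par}[Def]{}
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\title{Homotopy modules and Milnor-Witt cycle modules:\\ a short proof of the equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feld proved that Milnor-Witt cycle modules over a perfect field describe the heart of the homotopy t-structure on the motivic stable homotopy category. We give a simpler proof, valid over every perfect field, which starts from the axioms of a cycle module. It needs neither Gysin morphisms on cycle complexes, nor fundamental classes of lci morphisms, nor the coniveau spectral sequence, nor the Gersten conjecture for Zariski local rings.
\end{abstract}

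{\small\textbf{\textit{MSC---}} 14F42, 14C17, 14C35, 11E81}
\tableofcontents

\section{Introduction}

Rost's cycle modules \cite{Ros96} isolate what is needed to write down a Gersten complex. A cycle module over a perfect field $k$ assigns a graded group to each finitely generated extension of $k$, together with restrictions, corestrictions, residues and an action of Milnor K-theory. Déglise \cite{Deg11} showed that these objects, although defined on fields alone, form the heart of the homotopy t-structure on Voevodsky's motives.

For the stable homotopy category $\SH(k)$, Morel identified the heart with the category of homotopy modules \cite{Mor04} and asked for a description in the style of Rost \cite[Remark 2.49]{Mor12}. Feld defined the category $\MW$ of Milnor-Witt cycle modules in \cite{Fel20}, and proved in \cite{Fel21} that it gives such a description.

\subsection{Current work}

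This paper gives a simpler proof of Feld's theorem.

\begin{Main}[Theorem \ref{ThmMain}]
Over any perfect field $k$, evaluating a motivic spectrum on finitely generated fields gives an equivalence of categories
\[ \SH(k)^\heartsuit\xrightarrow{\ \sim\ }\MW,\qquad \EE\mapsto\EEE . \]
\end{Main}

To show that $\EEE$ is a cycle module, \cite{Fel21} uses the fundamental classes of \cite{DJK21}, a ramification formula proved on deformation spaces, and a computation of differentials in a spectral sequence. The inverse functor rests on the intersection theory of \cite{Fel20}, in particular on Gysin morphisms and their functoriality. Both composites are then computed by deformation to the normal cone. The later work of Déglise, Feld and Jin \cite{DFJ22,DFJ26}, aimed at general base schemes, also goes through Gysin morphisms, now at the level of complexes. We replace this machinery by three observations.

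\begin{enumerate}
\item \emph{One formula determines the residues.} Nisnevich-locally at a valuation with uniformizer $\pi$, every class is $a+[\pi]b$ with $a,b$ unramified, and its residue is $\bar b$. This gives the ramification rule in one line. It also shows that morphisms of homotopy modules respect residues.
\item \emph{An unramified class is a function.} Axiom (C) on a regular surface shows that such a class has a well-defined value at every point. Pullback is composition of functions, so its functoriality needs no proof.
\item \emph{Exactness is only needed Nisnevich-locally.} There, every cocycle of positive degree comes from the affine line over a scheme of smaller dimension, and one concludes by induction.
\end{enumerate}

From motivic homotopy theory we take the six functors on $\SH$ (whose construction includes homotopy purity) and the two theorems of Morel recalled in \ref{MorelKMW} and \ref{MorelHeart}. All of these are also inputs of \cite{Fel21}. We use the definitions of \cite{Fel20,Fel21} but none of their theorems.

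Several steps adapt known arguments, which we give in full. Lemmas \ref{LemLine} and \ref{LemComplex} are twisted forms of arguments of Rost \cite[\S\S2, 4, 8]{Ros96}, and their statements are also in \cite{Fel20}. Building pullbacks from successive specializations is Morel's method for unramified sheaves \cite[Chapter 2]{Mor12}; compare \cite[\S12]{Ros96}. Lemma \ref{LemPres} is a weak Nisnevich-local form of Gabber's presentation lemma \cite{Gab94}; see \cite{SS18} for a finer statement of this kind. Deducing local exactness from homotopy invariance by induction follows Morel, as presented in \cite[Theorem 6.10]{Bac24}. The use of Borel-Moore homology is as in \cite{Fel21,DFJ22}, and the formula in the first observation is the classical description of residues in Galois cohomology. As in \cite{Fel21}, we recover the action of units by pullback from $\Gm$, and corestrictions by the method of Bass and Tate \cite{BT73}.

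\subsection{Outline of the paper}

Section \ref{SecBM} recalls Borel-Moore homology and computes its boundary map at a valuation. Section \ref{SecHat} constructs the functor $\EE\mapsto\EEE$. Section \ref{SecEquiv} attaches a homotopy module $\FF^M$ to a cycle module $M$, shows that $M\mapsto\FF^M$ is fully faithful, and identifies the composite of the two functors with Morel's equivalence.

\subsection{Notation}

The base field $k$ is perfect, of any characteristic, and may be finite. A \emph{scheme} is a separated $k$-scheme of finite type. We write $X_{(m)}$ and $X^{(r)}$ for its sets of points of dimension $m$ and of codimension $r$. A \emph{Nisnevich neighbourhood} of a point is an étale neighbourhood with the same residue field.

A \emph{field} is a finitely generated extension of $k$. A \emph{valuation} $v$ is a discrete valuation of geometric type. Since $k$ is perfect, this means that its ring $\OO_v$ is the local ring of a smooth scheme at a point of codimension one. A bar denotes reduction to the residue field $\kappa(v)$. Presheaves are evaluated on fields and local rings by taking colimits over open neighbourhoods.

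The graded ring $\KMW(E)$ is generated by symbols $[a]$ of degree $1$, for $a\in E^\times$, and by $\eta$ of degree $-1$. Put $\ev a=1+\eta[a]$, $\epsilon=-\ev{-1}$ and $e_\epsilon=\sum_{i=0}^{e-1}\ev{-1}^i$. The elements $\eta$ and $\ev a$ are central, and one has \cite[\S3.1]{Mor12}
\begin{gather*}
[1]=0,\quad [ab]=[a]+\ev a[b],\quad \ev{ab}=\ev a\ev b,\quad \ev{a^2}=1,\quad \epsilon\eta=\eta,\\
[a][b]=\epsilon[b][a],\quad \ev{-a}[a]=[a],\quad [a^{-1}]=\epsilon[a],\quad [a^e]=e_\epsilon[a].
\end{gather*}
For a graded $\KMW(E)$-module $M(E)$ and a line $L$ over $E$, put
\[ M(E,L)=M(E)\otimes_{\ZZ[E^\times]}\ZZ[L\setminus0],\qquad\text{so that }\rho\otimes al=\ev a\rho\otimes l . \]
We write $M(E,\omega)$ when $L$ is $\omega_E=\det\Omega_{E/k}$. If $\pi$ is a uniformizer of $v$ and $\tau$ is a form on $\OO_v$ lifting a generator $\bar\tau$ of $\omega_{\kappa(v)}$, then $\dd\pi\wedge\tau$ generates $\det\Omega_{\OO_v/k}$.

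\section{Borel-Moore homology}\label{SecBM}

\subsection{Recollection and notations}

Let $\GG=\Sigma^\infty(\Gm,1)$ and $T=\GG[1]=\Tho(\AAA^1)$. For $\EE\in\SH(k)$, a scheme $p:X\to\Spec k$ and $m\in\ZZ$, define graded groups
\[ \EE(X)=\bigoplus_{n\in\ZZ}[\un_X,\,p^*(\GG^{n}\otimes\EE)],\qquad
\EE_m(X)=\bigoplus_{n\in\ZZ}[T^m_X,\,p^!(\GG^{n}\otimes\EE)]. \]
The first is contravariant in $X$. It is a left module over the graded ring $\un(X)$, which contains $\eta$ and a class $[u]$ for each unit $u$ on $X$.

\begin{Par}\label{MorelKMW}
{\sc The sphere.} By Morel's theorem, these classes give an isomorphism $\KMW(E)\simeq\un(E)$ for every field $E$, and scaling by $u\in E^\times$ acts on $T_E$ as $\ev u$; see \cite[\S6]{Mor04} and \cite[Corollary 6.43]{Mor12}. Elementary matrices are $\AAA^1$-homotopic to the identity, so $g\in\mathrm{GL}_m(E)$ acts on $T^m_E$ as $\ev{\det g}$.
\end{Par}

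\begin{Par}
{\sc Formal properties.} We use the following standard consequences of the six functor formalism; see \cite{Ayo07}, \cite[Theorem 2.4.50]{CD19} and \cite[\S2]{DJK21}.
\begin{description}
\item[(B1)] A proper morphism $f:Y\to X$ induces $f_*:\EE_m(Y)\to\EE_m(X)$, functorially, through the counit $f_*f^!\to\mathrm{Id}$.

\item[(B2)] Let $g:X'\to X$ be smooth and let $\sigma$ be a basis of $\Omega_g$, of length $r$. Applying $g^!\simeq g^*(-)\otimes T^r$ gives $g^\sigma:\EE_m(X)\to\EE_{m+r}(X')$. These maps commute with proper pushforward in cartesian squares. For open immersions they are functorial restriction maps, and $\EE_m$ turns finite disjoint unions into sums.

\item[(B3)] The transformation $p^!(-)\otimes p^*(-)\to p^!(-\otimes-)$ gives products
\[ \un_m(X)\otimes\EE(X)\to\EE_m(X),\qquad \un(X)\otimes\EE_m(X)\to\EE_m(X), \]
compatible with open restriction. They satisfy $f_*(b\cdot f^*a)=f_*b\cdot a$ and $f_*(f^*x\cdot b)=x\cdot f_*b$ respectively.

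\item[(B4)] If $X$ is smooth and $\tau$ is a basis of $\Omega_{X/k}$, of length $m$, then $p^!\simeq p^*(-)\otimes T^m$ gives an isomorphism $\EE(X)\to\EE_m(X)$, written $a\mapsto a\otimes\tau$. It turns both products into the action of $\un(X)$ on $\EE(X)$, and $g^\sigma(a\otimes\tau)=g^*a\otimes(\tau,\sigma)$.

\item[(B5)] For a closed immersion $i:Z\to X$ with complement $j:U\to X$, the localization triangle gives a long exact sequence
\[ \cdots\to\EE_m(Z)\xrightarrow{i_*}\EE_m(X)\to\EE_m(U)\xrightarrow{\ \delta\ }\EE_{m-1}(Z)\to\cdots . \]
Here $\EE[1]_m$ is identified with $\EE_{m-1}$ by cancelling the leftmost factor $T$, so $\delta$ has degree $-1$. In particular $\EE_m(X_{\mathrm{red}})=\EE_m(X)$. The map $\delta$ commutes with $f_*$ and $g^\sigma$, the closed subset upstairs being the inverse image of $Z$. It satisfies $\delta(b\cdot j^*a)=\delta b\cdot i^*a$, and $\delta(j^*x\cdot b)=i^*x\cdot\delta b$ for $x$ of degree $0$. No sign occurs, because all new sphere factors are added on the right.
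\end{description}
\end{Par}

\begin{Par}\label{Germs}
{\sc Germs and corestrictions.} Let $\dim X\le m$ and $x\in X_{(m)}$. Since $k$ is perfect, $X_{\mathrm{red}}$ is smooth near $x$. By (B4) and \ref{MorelKMW},
\[ \colim_{U\ni x}\EE_m(U)=\EE(\kappa(x),\omega). \]
The image $b_x$ of a class $b$ in this group is its \emph{germ} at $x$. A finite extension $F/E$ spreads out to a finite morphism of schemes, so (B1) defines $\cores_{F/E}:\EE(F,\omega)\to\EE(E,\omega)$. By construction, for any finite $f:Y\to X$ and $b\in\EE_m(Y)$,
\begin{equation}\label{EqPush}
(f_*b)_x=\sum_{f(y)=x}\cores_{\kappa(y)/\kappa(x)}(b_y).
\end{equation}
\end{Par}

\subsection{Residue formula}

A \emph{coefficient field} of a local $k$-algebra is a subfield containing $k$ that maps isomorphically onto the residue field.

\begin{Lem}\label{LemCoeff}
Every point $x$ of a smooth scheme $X$ has a Nisnevich neighbourhood whose local ring has a coefficient field.
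\end{Lem}
\begin{proof}
The field $\kappa(x)$ is finite and separable over a purely transcendental extension $K$ of $k$. Lifting a transcendence basis makes $\OO_{X,x}$ a $K$-algebra. Localize the étale $\OO_{X,x}$-algebra $\OO_{X,x}\otimes_K\kappa(x)$ at the kernel of its map to $\kappa(x)$.
\end{proof}

Let $v$ be a valuation on $E$ and write $\OO_v=\OO_{X,z}$ with $X$ smooth. Take the colimit of the boundary maps of $\overline{\{z\}}\subset X$ over the open neighbourhoods of $z$. This gives $\delta_v:\EE(E,\omega)\to\EE(\kappa(v),\omega)$. For a uniformizer $\pi$, define $\delta_v^\pi:\EE(E)\to\EE(\kappa(v))$ by
\[ \delta_v(\rho\otimes\dd\pi\wedge\tau)=\delta^\pi_v(\rho)\otimes\bar\tau . \]
By (B5), $\delta_v$ commutes with $\ev u$ for $u\in\OO_v^\times$. Hence $\delta^\pi_v$ does not depend on $\tau$, and $\delta_v^{u\pi}=\ev{\bar u}\delta^\pi_v$.

\begin{Pro}\label{ProResidue}
There is a unit $c\in\KMW_0(k)$ such that, for all $\EE$, $v$ and $\pi$, the maps $\partial^\pi_v=c^{-1}\delta^\pi_v$ have the following properties.
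\begin{enumerate}
\item[\rm(a)] The kernel of $\partial_v^\pi$ is the image of $\EE(\OO_v)$.
\item[\rm(b)] If $w$ is a valuation on $F$ and $\OO_v\to\OO_w$ is local and essentially smooth, then $\partial^\pi_w(\rho_F)=(\partial^\pi_v\rho)_{\kappa(w)}$, where subscripts denote pullbacks.
\item[\rm(c)] For $a,b\in\EE(\OO_v)$ one has $\partial^\pi_v(a+[\pi]b)=\bar b$.
\item[\rm(d)] If $\OO_v$ has a coefficient field, every element of $\EE(E)$ has the form $a+[\pi]b$ with $a,b\in\EE(\OO_v)$.
\end{enumerate}
\end{Pro}
\begin{proof}
Properties (a) and (b) for $\delta^\pi_v$ follow from (B4) and (B5). Put $c=\delta^t_0([t])\in\un(k)$, computed at the origin of $\AAA^1_k$. As $k$ is perfect, the map $k[t]_{(t)}\to\OO_v$, $t\mapsto\pi$, is essentially smooth. So $\delta^\pi_v([\pi])=c$ by (b), and (B5) gives $\delta^\pi_v([\pi]b)=c\,\bar b$.

For any spectrum, restriction from $\AAA^1$ to $\Gm$ is injective on cohomology, by homotopy invariance and evaluation at $1$. Applied to $\un[1]$, this shows that $\delta:\un_1(\Gm)\to\un_0(\{0\})=\un(k)$ is onto. Its source is $\un(\Gm)=\un(k)\oplus[t]\un(k)$, so its image is $c\,\un(k)$. Thus $c$ is a unit, and (c) follows.

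In (d), the map $\EE(\OO_v)\to\EE(\kappa(v))$ has a section. Given $\rho$, choose $b$ with $\bar b=\partial^\pi_v\rho$ and apply (a) to $\rho-[\pi]b$.
\end{proof}

\section{From motivic spectra to Milnor-Witt cycle modules}\label{SecHat}

\subsection{Recollection on Milnor-Witt cycle modules}

We state Feld's definition in terms of graded groups; Remark \ref{RemDictionary} gives the translation.

\begin{Def}
A \emph{Milnor-Witt cycle premodule} $M$ consists of a $\ZZ$-graded abelian group $M(E)$ for each field $E$, with the following data.
\begin{description}
\item[(D1)] For $E\to F$, a restriction $M(E)\to M(F)$, $\rho\mapsto\rho_F$, of degree $0$.
\item[(D2)] For $E\to F$ finite, a corestriction $\cores_{F/E}:M(F,\omega)\to M(E,\omega)$ of degree $0$.
\item[(D3)] A graded left $\KMW(E)$-module structure on $M(E)$.
\item[(D4)] For a valuation $v$ on $E$ with uniformizer $\pi$, a residue $\partial^\pi_v:M(E)\to M(\kappa(v))$ of degree $-1$, with $\partial_v^{u\pi}=\ev{\bar u}\partial^\pi_v$ for $u\in\OO_v^\times$.
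\end{description}
Define $\partial_v:M(E,\omega)\to M(\kappa(v),\omega)$ by $\partial_v(\rho\otimes\dd\pi\wedge\tau)=\partial^\pi_v(\rho)\otimes\bar\tau$. This is well defined by (R3e) below, which gives $\partial_v^\pi\ev u=\ev{\bar u}\partial^\pi_v$. The rules are as follows.
\begin{description}
\item[(R1a), (R1b)] Restrictions and corestrictions are functorial.
\item[(R1c)] Let $F/E$ be finite, $L/E$ separable and $F\otimes_EL=\prod L_i$. Then $(\cores_{F/E}\beta)_L=\sum\cores_{L_i/L}(\beta_{L_i})$. On both sides twists are extended by $\tau\mapsto\tau\wedge\sigma$, for a fixed generator $\sigma$ of $\det\Omega_{L/E}$.
\item[(R2a)] $(x\rho)_F=x_F\rho_F$ for $x\in\KMW(E)$.
\item[(R2b)] $\cores_{F/E}(x_F\beta)=x\cores_{F/E}(\beta)$ for $x\in\KMW(E)$.
\item[(R2c)] $\cores_{F/E}(y\rho_F)=\cores_{F/E}(y)\rho$ for $y\in\KMW(F,\omega)$.
\item[(R3a)] Let $w$ on $F$ extend $v$ on $E$, with respective uniformizers $\varpi$ and $\pi=u\varpi^e$, where $u\in\OO_w^\times$. Then $\partial_w^\varpi(\rho_F)=e_\epsilon\ev{\bar u}(\partial^\pi_v\rho)_{\kappa(w)}$.
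\item[(R3b)] $\partial_v\cores_{F/E}=\sum_{w|v}\cores_{\kappa(w)/\kappa(v)}\partial_w$ for $F/E$ finite.
\item[(R3c), (R3d)] If $w$ on $F$ is trivial on $E$, then $\partial^\pi_w(\rho_F)=0$ and $\partial_w^\pi([\pi]\rho_F)=\rho_{\kappa(w)}$.
\item[(R3e)] $\partial^\pi_v([u]\rho)=\epsilon[\bar u]\partial^\pi_v\rho$ for $u\in\OO_v^\times$, and $\partial_v^\pi(\eta\rho)=\eta\,\partial^\pi_v\rho$.
\end{description}
\end{Def}

\begin{Par}\label{KMWtransfer}
Rule (R2c) refers to the corestrictions of $\KMW$, which are defined as follows \cite[Theorems 3.15, 3.24 and \S4.2]{Mor12}. The residue $\partial^\pi_v$ of $\KMW$ is the unique additive map that commutes with $\eta$, kills $[u_1]\cdots[u_n]$ and sends $[\pi][u_1]\cdots[u_n]$ to $[\bar u_1]\cdots[\bar u_n]$, for units $u_i$. Given a closed point $x\in\AAA^1_E$ and $\beta\in\KMW(\kappa(x),\omega)$, there is $\gamma\in\KMW(E(t),\omega)$ whose only residue on $\AAA^1_E$ is $\partial_x\gamma=\beta$. Then $\cores_{\kappa(x)/E}\beta=-\partial_\infty\gamma$. A general finite extension is treated as a tower of simple ones. In particular, (R2c) forces corestriction along an isomorphism to be inverse to restriction.
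\end{Par}

\begin{Def}
Let $x,y$ be points of a scheme $X$. If $y$ has codimension one in $\overline{\{x\}}$, put
\[ \partial^x_y=\sum_{z}\cores_{\kappa(z)/\kappa(y)}\partial_z:\ M(\kappa(x),\omega)\to M(\kappa(y),\omega), \]
where $z$ runs over the points above $y$ in the normalization of $\overline{\{x\}}$. Otherwise put $\partial^x_y=0$. The premodule $M$ is a \emph{Milnor-Witt cycle module} if the following hold for all $X$.
\begin{description}
\item[(FD)] For given $x$ and $\beta$, one has $\partial^x_y\beta=0$ for almost all $y$.
\item[(C)] The endomorphism $d=(\partial^x_y)$ of $\bigoplus_{x\in X}M(\kappa(x),\omega)$ satisfies $d\circ d=0$.
\end{description}
The morphisms of $\MW$ are the families of maps of degree $0$ commuting with (D1)--(D4).
\end{Def}

\begin{Rem}\label{RemDictionary}
In \cite{Fel20,Fel21} the groups are indexed by virtual vector spaces. Over a field or a local ring, a virtual bundle is determined up to isomorphism by its rank, and its automorphisms are the units. The additional rule (R4a) of those papers says that a unit $u$ acts by $\ev u$. So the group attached to $V$ is the part of degree $\operatorname{rk}V$ of $M(E,\det V)$, and the data and rules become those above, with twists identified as in the model case $\KMW$ \cite[\S2]{Fel20}.

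In particular, (R3d) is written there with $[-\pi]$ and a switch isomorphism acting by $\ev{-1}$; this is our rule for the uniformizer $-\pi$. The factor $\ev{\bar u}$ in (R3a) makes explicit the identification of normal lines, as in \cite[Lemma 3.19]{Mor12}. Axioms (FD) and (C) are stated there for normal schemes and for local schemes of dimension two, which is equivalent by normalization and localization.
\end{Rem}

\subsection{Cycle premodule structure}

Let $\EE\in\SH(k)$ and put $\EEE(E)=\EE(E)$. Pullback gives (D1), paragraphs \ref{Germs} and \ref{MorelKMW} give (D2) and (D3), and Proposition \ref{ProResidue} gives (D4). Thus $\partial_v=c^{-1}\delta_v$.

\begin{Pro}
These data form a Milnor-Witt cycle premodule.
\end{Pro}
\begin{proof}
Rules (R1a), (R1b) and (R2a) are functoriality, and (R2b) is (B3). For (R1c), spread $F/E$ out to a finite morphism $f$ and $L/E$ to a smooth morphism $g$. Then take germs in the base change formula of (B2), using (B4) and \eqref{EqPush}.

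For (R3b), write $\OO_v=\OO_{X,z}$ and $Z=\overline{\{z\}}$, and let $f:Y\to X$ be the normalization of $X$ in $F$. After shrinking $X$ around $z$, a given element of $\EEE(F,\omega)$ is the germ of a class $b$ on $Y-f^{-1}Z$. Take germs at $z$ in $\delta f_*b=f_*\delta b$.

Rules (R3c) and (R3d) are cases of Proposition \ref{ProResidue}(c), because $E\subset\OO_w$.

For (R3a) and (R3e), Proposition \ref{ProResidue}(b) allows us to replace $\OO_v$ by a Nisnevich neighbourhood, and $\OO_w$ by the one obtained from it by base change. By Lemma \ref{LemCoeff} we may therefore write $\rho=a+[\pi]b$ with $a,b\in\EE(\OO_v)$. For $\pi=u\varpi^e$ we have
\[ \rho_F=(a+[u]b)+[\varpi]\,e_\epsilon\ev u b, \]
and Proposition \ref{ProResidue}(c) gives (R3a). It gives (R3e) in the same way, from $[u]\rho=[u]a+[\pi]\epsilon[u]b$ and $\eta\rho=\eta a+[\pi]\eta b$.

By (B3), rule (R2c) holds if $\cores_{F/E}(y)$ is computed in $\hat\un$. It remains to compare this with \ref{KMWtransfer}. The residues of $\hat\un$ and $\KMW$ agree, by Proposition \ref{ProResidue}(c) and (R3e). By (R1b) it is then enough to prove that
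\[ \sum_{x\in(\PP^1_E)^{(1)}}\cores_{\kappa(x)/E}\delta_x\gamma=0\qquad\text{for }\gamma\in\hat\un(E(t),\omega). \]
Write $\gamma$ as the germ of a class $b$ on $\PP^1_X-Z$, where $X$ is smooth with function field $E$ and $Z$ is finite over $X$. The sum is the germ of the pushforward of $\delta b$ along $Z\to\PP^1_X\to X$, which is zero by (B5).
\end{proof}

\subsection{Cycle module structure}

\begin{Lem}\label{LemBoundary}
Let $\dim X\le m$, let $Z\subset X$ be closed of dimension $\le m-1$, and let $b\in\EE_m(X-Z)$. For $y\in X_{(m-1)}$,
\[ c\sum_{x\in X_{(m)}}\partial^x_y(b_x)=\begin{cases}(\delta b)_y&\text{if }y\in Z,\\ 0&\text{otherwise.}\end{cases} \]
\end{Lem}
\begin{proof}
We may assume $X$ reduced and shrink it around $y$. Suppose $y\in Z$. As $\dim\OO_{X,y}\le1$, we may assume that $Z=\overline{\{y\}}$ and that the normalization $\nu:\tilde X\to X$ is an isomorphism over $X-Z$. Then $\delta b=\nu_*\tilde\delta b$, where $\tilde\delta$ is the boundary map for $\nu^{-1}Z\subset\tilde X$. Now \eqref{EqPush} is the desired formula.

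If $y\notin Z$, we may assume $Z$ empty. The restriction of $b$ to $X-\overline{\{y\}}$ has zero boundary, and the first case applies to it.
\end{proof}

\begin{The}\label{ThmHat}
The assignment $\EE\mapsto\EEE$ is a functor $\SH(k)\to\MW$.
\end{The}
\begin{proof}
It suffices to check (FD) and (C) on an element $\beta$ at the generic point of an integral scheme $X$, say of dimension $m$. Write $\beta$ as the germ of $b\in\EE_m(X-Z)$. By Lemma \ref{LemBoundary}, $c\,d\beta$ is the finite family of germs of $\delta b\in\EE_{m-1}(Z)$. This proves (FD). The same lemma, applied to $\varnothing\subset Z$ and $\delta b$, shows that $d$ kills this family. Since $c$ commutes with $d$ by (R2b) and (R3e), this proves (C). All the data are natural in $\EE$.
\end{proof}

\section{An equivalence of categories}\label{SecEquiv}

In this section we prove the main theorem.

\begin{The}\label{ThmMain}
For every perfect field $k$, the functor of Theorem \ref{ThmHat} restricts to an equivalence $\SH(k)^\heartsuit\to\MW$.
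\end{The}

Until the end of Subsection \ref{SubFF}, $M$ is an arbitrary Milnor-Witt cycle module.

\subsection{Values and pullbacks}

Call $\rho\in M(E)$ \emph{unramified at $v$} if $\partial_v^\pi\rho=0$. In that case put $s_v(\rho)=\partial^\pi_v([\pi]\rho)$. By (R3e) and the relation $[u\pi]=[u]+\ev u[\pi]$, this does not depend on $\pi$. Also by (R3e), $s_v([u]\rho)=[\bar u]s_v(\rho)$ for $u\in\OO_v^\times$.

For a smooth scheme $X$, let
\[ \FF^M(X)\subset\bigoplus_{\xi\in X^{(0)}}M(\kappa(\xi)) \]
be the graded subgroup of elements unramified at every point of $X^{(1)}$. Define $\FF^M(A)$ in the same way for a local ring $(A,\mathfrak m)$ of $X$. By (FD), it is the colimit of the groups $\FF^M(U)$ over the open neighbourhoods $U$ of the point. For $\rho\in\FF^M(A)$ and $s\in\mathfrak m\setminus\mathfrak m^2$, write $\rho|_s=s_v(\rho)$, where $v$ is the $s$-adic valuation.

\begin{Lem}\label{LemSwitch}
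One has $\rho|_s\in\FF^M(A/s)$. If $s,t$ are linearly independent in $\mathfrak m/\mathfrak m^2$, then $\rho|_s|_t=\rho|_t|_s$.
\end{Lem}
\begin{proof}
For both assertions we may localize at a prime of height two, and so assume that $(s,t)$ is a regular system of parameters of $A$. Let $\theta=\dd s\wedge\dd t\wedge\tau$, where $\tau$ lifts a generator of $\omega_{A/\mathfrak m}$. The only possibly nonzero residue of $[s]\rho\otimes\theta$ on $A$ is $\rho|_s\otimes\dd t\wedge\tau$, along $s=0$. So (C) says that $\rho|_s$ is unramified. Next, since $\epsilon\ev{-1}=-1$,
\[ [s][t]\rho\otimes\dd s\wedge\dd t\wedge\tau=-[t][s]\rho\otimes\dd t\wedge\dd s\wedge\tau . \]
This element has residues only along $s=0$ and $t=0$. Compute the first with the left side and the second with the right side. Then (C) reads $\rho|_s|_t-\rho|_t|_s=0$.
\end{proof}

\begin{Lem}
Let $\rho\in\FF^M(X)$ and let $t_1,\dots,t_r$ be a regular system of parameters at $x\in X$. The \emph{value} $\rho(x)=\rho|_{t_1}\cdots|_{t_r}\in M(\kappa(x))$ does not depend on the parameters.
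\end{Lem}
\begin{proof}
This is known for $r\le1$. For $r\ge2$, by induction, the value depends only on $t_1$. By Lemma \ref{LemSwitch}, two choices of $t_1$ that are independent in $\mathfrak m/\mathfrak m^2$ give the same value. Two dependent choices are both independent of some third one.
\end{proof}

For a unit $u$ on $X$ we have $[u]\rho\in\FF^M(X)$ and
\begin{equation}\label{EqUnit}
([u]\rho)(x)=[u(x)]\rho(x).
\end{equation}

\begin{Pro}\label{ProPullback}
Let $f:Y\to X$ be a morphism of smooth schemes and $\rho\in\FF^M(X)$. There is a unique $f^*\rho\in\FF^M(Y)$ such that
\[ (f^*\rho)(y)=\rho(f(y))_{\kappa(y)}\qquad\text{for all }y\in Y. \]
Hence $\FF^M$ is a presheaf of graded groups on smooth schemes, functorial in $M$.
\end{Pro}
\begin{proof}
Uniqueness is seen at the generic points. The existence statement is Zariski local, and the morphisms that satisfy it are closed under composition. Through its graph, $f$ is locally a composite of smooth morphisms and inclusions of smooth divisors $\{s=0\}$. For such a divisor, $\rho|_s$ has the required values: compute them with $t_1=s$.

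For $f$ smooth, define $f^*\rho$ by restriction at the generic points. It is unramified by (R3a) and (R3c). A regular system of parameters $t_1,\dots,t_r$ at $x=f(y)$ extends to one at $y$. The first $r$ specializations commute with restriction, by (R3a) with $e=1$, and so produce a restriction of $\rho(x)$. The remaining ones are taken at valuations trivial on $\kappa(x)$. By (R3d) they produce $\rho(x)_{\kappa(y)}$.
\end{proof}

By (FD) and spreading out, these constructions also apply to smooth schemes over any field $E$.

\subsection{The affine line}

\begin{Lem}\label{LemLine}
For every field $E$, restriction is an isomorphism $M(E)\to\FF^M(\AAA^1_E)$, and the sequence
\[ 0\to M(E,\omega)\xrightarrow{\ \wedge\dd t\ }M(E(t),\omega)\xrightarrow{\ d\ }\bigoplus_{x\in(\AAA^1_E)^{(1)}}M(\kappa(x),\omega)\to0 \]
is exact. If $d\gamma=\beta$ is concentrated at one point $x$, then $\cores_{\kappa(x)/E}\beta=-\partial_\infty\gamma$.
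\end{Lem}
\begin{proof}
\emph{Step 1: every $\rho\in\FF^M(\AAA^1_E)$ is unramified at $\infty$.} Let $\tau$ generate $\omega_E$, and let $\rho'$ be the restriction of $\rho$ to $E(s_1,s_2)$ along $t\mapsto s_1/s_2$. Put $\pi=1/t=s_2/s_1$. Since $\dd s_1\wedge\dd s_2=-s_1\,\dd\pi\wedge\dd s_1$ and $\ev{-s_1}[s_1]=[s_1]$,
\[ [s_1]\rho'\otimes\dd s_1\wedge\dd s_2\wedge\tau=[s_1]\rho'\otimes\dd\pi\wedge\dd s_1\wedge\tau . \]
On $\AAA^2_E$ this element has residues only along the axes. Along $s_1=0$ the residue is $\rho(0)_{E(s_2)}\otimes\dd s_2\wedge\tau$, whose residue at the origin is zero. Along $s_2=0$ it is $\epsilon[s_1](\partial^\pi_\infty\rho)_{E(s_1)}\otimes\dd s_1\wedge\tau$, whose residue at the origin is $\epsilon\,\partial^\pi_\infty\rho\otimes\tau$. By (C), $\partial_\infty^\pi\rho=0$.

\emph{Step 2: $\rho$ is constant.} Let $a\in E$. The element $[t-a](\rho-\rho(a))$ lies in $\FF^M(\AAA^1_E)$. For the uniformizer $\pi=1/(t-a)$ we have $[t-a]=\epsilon[\pi]$, so its residue at $\infty$ is $\epsilon(s_\infty(\rho)-\rho(a))$. This is zero by Step 1. Thus $\rho(a)$ does not depend on $a$. Apply this to the pullback of $\rho$ to $\AAA^1_{E(t')}$ and to the rational points $t'$ and $0$. Renaming $t'$ as $t$, we get $\rho=\rho(0)_{E(t)}$. Restriction is injective by (R3d). This proves the first assertion, and exactness at the first two terms.

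\emph{Step 3: explicit lifts.} Let $F=\kappa(x)$, let $a\in F$ be the class of $t$, and let $\beta=\rho\otimes\tau\in M(F,\omega)$. With $\pi=1/(t-a)$ we have $\dd(t-a)=-\pi^{-2}\dd\pi$. Put
\[ \gamma'=[t-a]\rho_{F(t)}\otimes\dd(t-a)\wedge\tau=-[\pi]\rho_{F(t)}\otimes\dd\pi\wedge\tau . \]
Its residues on $\PP^1_F$ are $\beta$ at $a$, $-\beta$ at $\infty$, and zero elsewhere. By (R3b), $\gamma=\cores_{F(t)/E(t)}\gamma'$ satisfies $d\gamma=\beta$ and $\partial_\infty\gamma=-\cores_{F/E}\beta$. So $d$ is onto. Any other lift of $\beta$ differs from $\gamma$ by an element coming from $M(E,\omega)$. Such an element is killed by $\partial_\infty$, by (R3c) and because $\dd t=-t^2\,\dd(1/t)$.
\end{proof}

\subsection{Associated homotopy module}

\begin{Def}
A \emph{homotopy module} is a $\ZZ$-graded abelian Nisnevich sheaf $\FF$ on smooth schemes such that $H^*_{\mathrm{Nis}}(-,\FF)$ is $\AAA^1$-invariant, together with a natural isomorphism of degree one
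\[ \mu:\FF(X)\to\ker\bigl(1^*:\FF(\Gm\times X)\to\FF(X)\bigr). \]
With the graded maps commuting with $\mu$, they form a category $\HM(k)$.
\end{Def}

For $X$ smooth, let $\omega_X=\det\Omega_{X/k}$ and put
\[ C^i(X)=\bigoplus_{x\in X^{(i)}}M(\kappa(x),\omega_{\kappa(x)}\otimes\omega_X^\vee). \]
The differential has components $\partial^x_y$, computed after trivializing $\omega_X$ near $y$. By (R2b) and (R3e) the trivialization does not matter. By (FD) and (C) we get a complex, with $H^0=\FF^M(X)$.

Let $f:Y\to X$ be either étale or the projection $\AAA^1_X\to X$. Define $f^*:C^*(X)\to C^*(Y)$ by restriction from each point $x$ to the generic points of $f^{-1}(x)$. For the projection, both twists are extended by $\wedge\dd t$ on the right. On $H^0$ this is the pullback of Proposition \ref{ProPullback}.

\begin{Lem}\label{LemComplex}
The map $f^*$ is a morphism of complexes. For $\AAA^1_X\to X$ it is a quasi-isomorphism.
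\end{Lem}
\begin{proof}
Let $\tilde Z$ be the normalization of $Z=\overline{\{x\}}$. As $f$ is smooth, $\tilde Z\times_XY$ is the normalization of $f^{-1}Z$. A point of codimension one on it lies either over the generic point of $\tilde Z$, or over a point $z$ of codimension one, with $e=1$. In the first case restricted classes have no residue, by (R3c). In the second, residues commute with restriction, by (R3a).

Let $x'\in X$ be the image of such a $z$, and let $y'$ be a generic point of $f^{-1}(x')$. The points above both $z$ and $y'$ are those of $\Spec(\kappa(z)\otimes_{\kappa(x')}\kappa(y'))$. So the corestrictions match by (R1c), and $df^*=f^*d$.

Now filter $C^*(\AAA^1_X)$ and $C^*(X)$ by the codimension of the image of a point in $X$. These filtrations are finite. On graded pieces, $f^*$ is a sum over $x\in X$ of the quasi-isomorphisms given by Lemma \ref{LemLine} for $E=\kappa(x)$.
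\end{proof}

\begin{Lem}\label{LemPres}
Let $X$ be smooth and connected, let $Z=V(h)$ for a nonzero function $h$, and let $x\in Z$. After replacing $X$ by a Nisnevich neighbourhood of $x$, there are a smooth scheme $S$, an étale morphism $q:X\to\AAA^1_S$ and a closed subscheme $Z_0\subset\AAA^1_S$ such that $Z=q^{-1}(Z_0)$ and $Z\to Z_0$ is an isomorphism.
\end{Lem}
\begin{proof}
By Lemma \ref{LemCoeff}, assume that $\OO_{X,x}$ has a coefficient field $\kappa$. Let $t_1,\dots,t_r$ be a regular system of parameters. We can arrange that $h\notin(t_1,\dots,t_{r-1})$. Indeed, if $r\ge2$, the ideals $(t_1-t_r^N)$, $N\ge1$, are distinct primes of height one, so one of them does not contain $h$. Take its generator as the new $t_1$, pass to the quotient, and continue with $t_2,\dots,t_{r-1}$.

Spread $\kappa\subset\OO_{X,x}$ out to a morphism $X\to W$, where $W$ is smooth with function field $\kappa$. Together with the $t_i$ it defines $q:X\to\AAA^r_W=\AAA^1_S$, where $S=\AAA^{r-1}_W$. This map induces an isomorphism of completed local rings at $x$, so after shrinking $X$ it is étale. Let $s\in S$ be the image of $x$. The local ring of the fibre $Z_s$ at $x$ is
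\[ \OO_{X,x}/(t_1,\dots,t_{r-1},h)=\kappa[t_r]/(t_r^l) \]
for some $l$. Thus $x$ is isolated in $Z_s$.

A morphism of finite type becomes finite near an isolated point of a fibre after a Nisnevich base change \cite[Tag 02LK]{Stacks}. So, replacing $S$ by a Nisnevich neighbourhood of $s$ and $X$ by an open subset of its base change, we may assume that $Z\to S$ is finite and that $x$ is the only point of $Z_s$. By Nakayama's lemma, after shrinking $S$, the powers of $t_r$ generate $\OO_Z$ over $\OO_S$. Then $q$ maps $Z$ isomorphically onto a closed subscheme $Z_0$. Being a section of the étale map $q^{-1}(Z_0)\to Z_0$, the subscheme $Z$ is open in $q^{-1}(Z_0)$. Remove the closed set $q^{-1}(Z_0)-Z$ from $X$.
\end{proof}

\begin{The}\label{ThmFM}
The presheaf $\FF^M$, with $\mu(\rho)=[t]\rho$, is a homotopy module.
\end{The}
\begin{proof}
\emph{Sheaf property.} On the small Nisnevich site of $X$, the presheaf $C^i$ is a direct sum of direct images of sheaves on the points $\Spec\kappa(x)$. Every Nisnevich cover of an étale $\kappa(x)$-scheme splits, and $X$ is noetherian. So $C^i$ is a sheaf without higher cohomology, and $\FF^M=\ker(C^0\to C^1)$ is a sheaf.

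\emph{Homotopy invariance of cohomology.} We show by induction on $\dim X$ that a cocycle $\alpha\in C^i(X)$, $i>0$, is a coboundary on a Nisnevich neighbourhood of any point $x$. We may assume that $X$ is affine and connected, and that $\alpha$ is supported on some $Z=V(h)$ with $h\ne0$. If $x\notin Z$ there is nothing to prove. Otherwise apply Lemma \ref{LemPres}. The map $q^*$ identifies the subcomplexes supported on $Z_0$ and on $Z$, so $\alpha$ is the pullback of a cocycle on $\AAA^1_S$. By Lemma \ref{LemComplex}, that cocycle is cohomologous to the pullback of a cocycle on $S$. As $\dim S<\dim X$, the latter is Nisnevich-locally a coboundary, and hence so is $\alpha$.

Thus $C^*$ is an acyclic resolution of $\FF^M$. By Lemma \ref{LemComplex} again, $H^*_{\mathrm{Nis}}(X,\FF^M)\to H^*_{\mathrm{Nis}}(\AAA^1_X,\FF^M)$ is an isomorphism.

\emph{The map $\mu$.} By \eqref{EqUnit}, $\mu$ is natural and $1^*\mu=0$. It is injective by (R3d). Let $X$ be connected with function field $E$, and let $\alpha\in\FF^M(\Gm\times X)$ satisfy $1^*\alpha=0$. Put $\rho=\partial^t_0\alpha\in M(E)$. Then $\alpha-[t]\rho$ lies in $\FF^M(\AAA^1_E)$ and has value $0$ at $t=1$. By Lemma \ref{LemLine}, $\alpha=[t]\rho$. For $x\in X^{(1)}$ with uniformizer $\pi$, the residue of $\alpha$ along $\Gm\times\overline{\{x\}}$ is $\epsilon[t](\partial^\pi_x\rho)_{\kappa(x)(t)}$. It is zero, so $\partial^\pi_x\rho=0$ by (R3d). Hence $\rho\in\FF^M(X)$ and $\alpha=\mu(\rho)$.
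\end{proof}

\subsection{Full faithfulness}\label{SubFF}

\begin{Lem}\label{LemRigid}
Let $M,N\in\MW$, and let $\theta:M(E)\to N(E)$ be a family of $\KMW(E)$-linear maps of degree $0$ commuting with restrictions. Suppose that, for every valuation $v$, $\theta$ preserves the elements unramified at $v$. Then $\theta$ is a morphism of cycle modules.
\end{Lem}
\begin{proof}
To see that $\theta$ commutes with $\partial^\pi_v$, we may assume that $\OO_v$ has a coefficient field, by Lemma \ref{LemCoeff} and (R3a) with $e=1$. Use it to embed $\kappa(v)$ in $E$. Let $\rho\in M(E)$ and $b=\partial^\pi_v\rho$. By (R3d), $\rho-[\pi]b_E$ is unramified at $v$. So $\theta\rho-[\pi](\theta b)_E$ is unramified too, which means that $\partial^\pi_v\theta\rho=\theta b$.

By the last assertion of Lemma \ref{LemLine}, $\theta$ then commutes with corestrictions along simple extensions. By (R1b) it commutes with all corestrictions.
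\end{proof}

\begin{Pro}\label{ProFF}
The functor $\MW\to\HM(k)$, $M\mapsto\FF^M$, is fully faithful.
\end{Pro}
\begin{proof}
Let $\theta:\FF^M\to\FF^N$ be a morphism of homotopy modules. Its generic stalks are maps $\theta:M(E)\to N(E)$, which determine it. We must show that they form a morphism of cycle modules. They commute with restrictions and send $\FF^M(\OO_v)$ into $\FF^N(\OO_v)$. By Lemma \ref{LemRigid}, only linearity remains.

Let $\rho\in M(E)$ and $u\in E^\times$. Choose a smooth model $X$ of $E$ on which $\rho$ is unramified and $u$ is a unit. By \eqref{EqUnit}, $[u]\rho$ is the pullback of $\mu(\rho)$ along $(u,\mathrm{Id}):X\to\Gm\times X$. So $\theta$ commutes with $[u]$. Over $E(s,t)$ we have $[s][t]\eta=[st]-[s]-[t]$, and therefore
\[ [s][t]\bigl(\theta(\eta\rho)-\eta\,\theta(\rho)\bigr)_{E(s,t)}=0 . \]
Applying (R3d) twice gives $\theta(\eta\rho)=\eta\,\theta(\rho)$.
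\end{proof}

\subsection{Comparison with the heart}

\begin{Par}\label{MorelHeart}
Morel proved that $\pizero:\SH(k)^\heartsuit\to\HM(k)$ is an equivalence, whose inverse is the Eilenberg-MacLane functor \cite[Theorem 5.2.6]{Mor04}. For $\EE$ in the heart and $X$ smooth, one has $\EE[j](X)=H^j_{\mathrm{Nis}}(X,\pizero\EE)$. In particular, $\pizero\EE$ is the presheaf $X\mapsto\EE(X)$ with $\mu(a)=[t]a$, and $\EE[j](X)=0$ for $j<0$.
\end{Par}

\begin{Pro}\label{ProCompare}
For $\EE\in\SH(k)^\heartsuit$, restriction to generic points is a natural isomorphism of homotopy modules $\pizero\EE\to\FF^{\EEE}$.
\end{Pro}
\begin{proof}
By Proposition \ref{ProResidue}(c), the image of $a\in\EE(X)$ is unramified, and its value at a point $x$ is the pullback of $a$ to $\kappa(x)$. So the map commutes with all pullbacks. It also commutes with $\mu$, which is multiplication by $[t]$ on both sides.

Next, $\EE_m(Z)=0$ whenever $\dim Z<m$. Indeed, by (B5), generic smoothness and noetherian induction, we may assume that $Z$ is smooth of pure dimension $l<m$ with $\Omega_{Z/k}$ free. Then $\EE_m(Z)\simeq\EE[l-m](Z)=0$. Using (B5) again, it follows that if $\dim Z\le m$, a class in $\EE_m(Z)$ whose germs all vanish is zero.

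Both sides are Zariski sheaves. So it suffices to prove bijectivity for $X$ connected, of dimension $m$, with $\Omega_{X/k}$ free. Then $\EE(X)\simeq\EE_m(X)$, and injectivity has just been shown. An unramified element is the germ of some $b\in\EE_m(X-Z)$, with $\dim Z\le m-1$. The germs of $\delta b\in\EE_{m-1}(Z)$ are its residues, up to the unit $c$, so they vanish. Hence $\delta b=0$, and $b$ extends to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Theorems \ref{ThmHat} and \ref{ThmFM} give functors
\[ \SH(k)^\heartsuit\xrightarrow{\ \EE\mapsto\EEE\ }\MW\xrightarrow{\ M\mapsto\FF^M\ }\HM(k). \]
Their composite is an equivalence, by Proposition \ref{ProCompare} and \ref{MorelHeart}. So the second functor is essentially surjective. It is fully faithful by Proposition \ref{ProFF}, hence an equivalence. Therefore the first functor is an equivalence as well.
\end{proof}

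\begin{Rem}
Our functor $\EE\mapsto\EEE$ is the one of \cite{Fel21}. The two have the same groups, restrictions and $\KMW$-action. The residues of \cite{Fel21} are also boundary maps, so they vanish on the image of $\EE(\OO_v)$. By Proposition \ref{ProResidue}(a) and Lemma \ref{LemRigid}, the identity is an isomorphism between the two structures.
\end{Rem}

\begin{thebibliography}{Stacks}

\bibitem[Ayo07]{Ayo07} J.~Ayoub, \emph{Les six opérations de Grothendieck et le formalisme des cycles évanescents dans le monde motivique I, II}, Astérisque 314, 315 (2007).

\bibitem[Bac24]{Bac24} T.~Bachmann, \emph{Strongly $\AAA^1$-invariant sheaves (after F.~Morel)}, arXiv:2406.11526.

\bibitem[BT73]{BT73} H.~Bass and J.~Tate, \emph{The Milnor ring of a global field}, in Algebraic K-theory II, Lecture Notes in Math. 342, Springer, 1973.

\bibitem[CD19]{CD19} D.-C.~Cisinski and F.~Déglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

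\bibitem[Dég11]{Deg11} F.~Déglise, \emph{Modules homotopiques}, Doc. Math. 16 (2011), 411--455.

\bibitem[DFJ22]{DFJ22} F.~Déglise, N.~Feld and F.~Jin, \emph{Perverse homotopy heart and MW-modules}, arXiv:2210.14832.

\bibitem[DFJ26]{DFJ26} F.~Déglise, N.~Feld and F.~Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.

\bibitem[DJK21]{DJK21} F.~Déglise, F.~Jin and A.~A.~Khan, \emph{Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. 23 (2021), 3935--3993.

\bibitem[Fel20]{Fel20} N.~Feld, \emph{Milnor-Witt cycle modules}, J. Pure Appl. Algebra 224 (2020); arXiv:1811.12163.

\bibitem[Fel21]{Fel21} N.~Feld, \emph{Morel homotopy modules and Milnor-Witt cycle modules}, Doc. Math. 26 (2021), 617--659; arXiv:1912.12680.

\bibitem[Gab94]{Gab94} O.~Gabber, \emph{Gersten's conjecture for some complexes of vanishing cycles}, Manuscripta Math. 85 (1994), 323--343.

\bibitem[Mor04]{Mor04} F.~Morel, \emph{An introduction to $\AAA^1$-homotopy theory}, in Contemporary developments in algebraic K-theory, ICTP Lect. Notes XV, 2004.

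\bibitem[Mor12]{Mor12} F.~Morel, \emph{$\AAA^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Ros96]{Ros96} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem[SS18]{SS18} J.~Schmidt and F.~Strunk, \emph{Stable $\AAA^1$-connectivity over Dedekind schemes}, Ann. K-Theory 3 (2018); arXiv:1602.08356.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
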